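\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The $p$-rank of subspace inclusion matrices]{A threshold and a limit law for the $p$-rank of subspace inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

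\begin{abstract}
We study the rank modulo $p$ of the inclusion matrix of $k$-subspaces versus $l$-subspaces of $\Fq^n$, where $q$ is a power of $p$. Hamada computed it for $k=1$. We find the exact $p$-rank of a related incidence matrix of flags, and deduce upper and lower bounds for the inclusion matrix. They hold for all $q,n,k,l$ and differ only by a shift of $k$ in the parameter $l$. For fixed $q$ and $k=o(n)$, the ratio of the rank to the number of rows falls from $1$ to $0$ in a window of width $O(\sqrt{kn})$ around $l=n/2$. For fixed $k$ we determine the limiting profile. Over a prime field it is the distribution of the largest eigenvalue in the Moshe--Neuberger--Shapiro random matrix model. The proofs use Frobenius-twisted traces of covariants of $\GL_k$.
\end{abstract}

\maketitle

\section{Introduction}

Inclusion matrices are basic objects in design theory and coding theory. For subsets of a finite set, their ranks over all fields follow from Wilson's diagonal form \cite{wilson}. For $k$-subspaces versus $l$-subspaces of $\Fq^n$, with $q=p^t$, Kantor \cite{kantor} showed that the matrix has full rank in characteristic zero. Frumkin and Yakir \cite{fy} found its rank in every positive characteristic other than $p$.

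The defining characteristic is harder. Hamada \cite{hamada} computed the $p$-rank for $k=1$ in 1968, and duality gives the case $l=n-1$. Bardoe and Sin \cite{bs} explained his formula through the submodule structure of the permutation module on points, and Chandler, Sin and Xiang \cite{csx} extended it to the Smith normal form. Sin \cite{sin1} treated subspaces of arbitrary dimensions for a different relation, that of non-zero intersection. For inclusion with $2\le k<l\le n-2$, finding the $p$-rank is a long-standing problem; see \cite{godsil} and the survey \cite{sin2}. We know of no published formula in this range, exact or asymptotic.

In this paper we solve the asymptotic form of the problem, in which $q$ and $k$ are fixed and one asks for the limit of the relative rank as $n\to\infty$. The solution comes from a pair of inequalities that hold without any restriction on the parameters. We do not obtain an exact formula for the inclusion matrix itself, but we do obtain one for a companion matrix indexed by flags.

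The idea is to replace functions on the Grassmannian by functions with values in the Steinberg module of $\GL_k(\Fq)$. We produce such functions as traces of cycles of covariants, with one Frobenius twist for each $p$-adic digit of $q-1$. The Steinberg factor gives all modules involved a good filtration, so the traces can be counted by characters. Their independence is proved with the Lang map. This step is in the spirit of the Chastkofsky--Jantzen multiplicity formula (see \cite{hum}) and of the filtration of $\mathrm{ind}_{G(\Fq)}^G$ used by Bendel, Nakano and Pillen \cite{bnp}.

\subsection{Overview of results}
Fix $q=p^t$ and $1\le k\le l\le n$. The inclusion matrix has rows indexed by the $k$-subspaces $W$ of $\Fq^n$ and columns by the $l$-subspaces $U$. Its entry is $1$ if $W\subset U$ and $0$ otherwise. Let $\rk(k,l)$ be its rank in characteristic $p$, and let
$$\varrho(k,l)=\rk(k,l)\Big/\qbin{n}{k}.$$

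\begin{definition}
Let $d_c$ be the coefficient of $z^c$ in $(1+z+\cdots+z^{p-1})^n$, and let $A_r=(d_{pi-j})_{1\le i,j\le r}$. Define $H_k(r)$ to be the sum of the principal $k\times k$ minors of the $t$-th power of $A_r$.
\end{definition}

In this notation, Hamada's formula is $\rk(1,l)=1+H_1(n-l)$.

\begin{theorem}[Main Theorem]\label{main}
For every prime power $q$ and all $1\le k\le l\le n$,
$$H_k(n-l)\ \le\ q^{\binom k2}\,\rk(k,l)\ \le\ H_k(n-l+k).$$
\end{theorem}

The numbers $H_k(r)$ are themselves $p$-ranks.

\begin{theorem}\label{flags}
Consider flags $W_1\subset\cdots\subset W_k$ and $U_0\supset\cdots\supset U_k$ in $\Fq^n$, with $\dim W_i=i$ and $\dim U_i=l-i$. Call them incident if $W_k\subset U_0$ and $W_i\cap U_i=0$ for $1\le i\le k$. The incidence matrix has $p$-rank exactly $H_k(n-l+k)$.
\end{theorem}

\begin{example}
Let $q=2$, $n=5$ and $k=2$. Then
$$A_5=\begin{pmatrix}5&1&0&0&0\\10&10&5&1&0\\1&5&10&10&5\\0&0&1&5&10\\0&0&0&0&1\end{pmatrix}.$$
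For $l=5,4,3,2$ the flag matrices have $2$-ranks $40$, $165$, $280$ and $310$.
\end{example}

The Main Theorem locates the place where the rank collapses, uniformly in $k$.

\begin{theorem}\label{threshold}
We have
\begin{align*}
1-\varrho(k,l)&\le 2t\,q^k\,e^{-2(n/2-l)^2/n} &&\text{if } l\le n/2,\\
\varrho(k,l)&\le\big(q^k\,e^{-2(l-k-n/2)^2/n}\big)^k &&\text{if } l\ge n/2+k.
\end{align*}
In particular, suppose $q$ is fixed, $n\to\infty$, $k=o(n)$ and $l/n\to a$. Then $\varrho(k,l)\to1$ if $a<1/2$, and $\varrho(k,l)\to0$ if $a>1/2$.
\end{theorem}

To describe the transition, put
\begin{align*}
\mathcal K(\xi,\eta)&=\frac{p}{\sqrt{2\pi(p^2-1)}}\exp\Big(-\frac{(p\xi-\eta)^2}{2(p^2-1)}\Big),\\
Z(z)&=\int_{(-\infty,z]^{kt}}\ \prod_{j\in\mathbb Z/t}\det\big(\mathcal K(\xi_{j+1,a},\xi_{j,b})\big)_{a,b=1}^k\ d\xi,
\end{align*}
and let $\mathcal F_{k,q}(z)=Z(z)/Z(\infty)$.

\begin{theorem}\label{limit}
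Fix $q$, $k$ and $z\in\mathbb R$. If $n\to\infty$ and $l=n/2-(z+o(1))\sqrt{n/12}$, then $\varrho(k,l)\to\mathcal F_{k,q}(z)$.
\end{theorem}

For $q=p$, the function $\mathcal F_{k,p}$ is the distribution function of the rightmost particle in the model of Moshe, Neuberger and Shapiro \cite{mns}. After rescaling, it tends to the Tracy--Widom distribution as $k\to\infty$; see Section \ref{prime}.

\subsection{Contents}
Section \ref{prelim} recalls the representation theory that we need and describes the column space of the inclusion matrix. Section \ref{cov} contains four lemmas on covariants. In Section \ref{ranks} we count traces of cycles and prove Theorems \ref{flags} and \ref{main}. In Section \ref{asym} we deduce Theorems \ref{threshold} and \ref{limit}.

\section{Preliminaries}\label{prelim}

\subsection{Modular representations of $\GL_k$}
Let $\K=\overline{\mathbb F}_p$. All spans and dimensions of function spaces are over $\K$. Let $G=\GL_k(\K)$, and let $E$ be the natural module, with basis $e_1,\dots,e_k$. For any matrix $x$, let $Fx$ be obtained by raising its entries to the $p$-th power. For a $G$-module $M$, let $M^{[j]}$ be the same vector space with $g$ acting through $F^jg$.

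Write $\Delta(\nu)$ and $\nabla(\nu)$ for the Weyl and dual Weyl modules, and $\lhd$ for the strict dominance order. A finite-dimensional module is \emph{good} if it has a filtration by modules $\nabla(\nu)$, and \emph{Weyl-filtered} if it has one by modules $\Delta(\nu)$. Put
$$\rho=(k,k-1,\dots,1),\quad \St=\nabla((p-1)\rho),\quad \Phi M=\St\otimes M^{[1]},\quad \hat\mu=p\mu+(p-1)\rho.$$
We use the following facts. See \cite[II.3--II.4]{jantzen} for the first four and \cite{hum} for the last.

\begin{enumerate}
\item[(G1)] Symmetric and exterior powers of $E$ and $E^*$ are good. Tensor products of good modules are good. The quotient of a good module by a good submodule is good.
\item[(G2)] If $M$ is Weyl-filtered and $N$ is good, then $\Ext^1_G(M,N)=0$. The multiplicity of $\nabla(\nu)$ in a good filtration of $N$ is $\dim\Hom_G(\Delta(\nu),N)$.
\item[(G3)] Let $\pi$ be a set of dominant weights closed downwards under $\lhd$. A good module has a good submodule with factors labelled by $\pi$, such that the quotient has no factors labelled by $\pi$.
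\item[(G4)] (Andersen--Haboush) $\Phi\nabla(\mu)\simeq\nabla(\hat\mu)$. Hence $\Phi$ preserves good modules.
\item[(G5)] (Steinberg) Let $L$ be a simple $\GL_a(\K)$-module whose highest weight $\lambda$ satisfies $\lambda_i-\lambda_{i+1}<p$ for all $i<a$. Then $\bigotimes_{j=0}^{t-1}L^{[j]}$ is simple over $\GL_a(\Fq)$. In particular $\St_q=\bigotimes_{j=0}^{t-1}\St^{[j]}$ is a simple $\GL_k(\Fq)$-module. Its dimension is $q^{\binom k2}$.
\end{enumerate}

All partitions below have at most $k$ parts. Let $\mathcal P_m$ be the set of those whose parts are at most $m$. For a partition $\nu$ with column lengths $\nu'_c$, put $\Lambda(\nu)=\bigotimes_c\Lambda^{\nu'_c}E$. This module is both good and Weyl-filtered, and its highest weight $\nu$ has multiplicity one. There are maps
$$\Delta(\nu)\hookrightarrow\Lambda(\nu)\twoheadrightarrow\nabla(\nu).$$
The cokernel of the first is Weyl-filtered and the kernel of the second is good. In both cases the factors are labelled by partitions $\kappa\lhd\nu$.

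Let $v_\nu=\bigotimes_c(e_1\wedge\cdots\wedge e_{\nu'_c})$. We write $\theta$ for the highest weight coordinate on $\Lambda(\nu)$, on $\nabla(\nu)$ and on $\St_q$. The $G$-translates of $v_\nu$ span $\Delta(\nu)$, and those of $\theta$ span $\nabla(\nu)^*$.

\begin{lemma}\label{cover}
If $N$ is good with factors labelled by partitions $\kappa_1,\dots,\kappa_s$, there is a surjection $\bigoplus_i\Lambda(\kappa_i)\to N$ with good kernel. Dually, a Weyl-filtered module with these labels embeds in $\bigoplus_i\Lambda(\kappa_i)$ with Weyl-filtered cokernel.
\end{lemma}
\begin{proof}
By (G2), the map $\Lambda(\kappa_i)\to\nabla(\kappa_i)$ lifts to the $i$-th step of the filtration. The sum of the lifts is onto, and its kernel is filtered by the kernels of these maps. The second statement is proved dually.
\end{proof}

\subsection{Hamada's matrix}
Up to transposition and scaling, $A_{n-1}$ is Holte's transition matrix for carries in addition. The next lemma is essentially his \cite{holte}.

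\begin{lemma}\label{eigen}
The eigenvalues of $A_n$ are $1,p,\dots,p^{n-1}$. Hence $H_k(n)=q^{\binom k2}\qbin nk$.
\end{lemma}
\begin{proof}
Let $1\le j\le n$. If $d_{pi-j}\ne0$ then $1\le i\le n$. The polynomial $\sum d_cz^c$ vanishes to order $n$ at each non-trivial complex $p$-th root of unity. So for a real polynomial $f$ of degree $s<n$,
$$\sum_{i=1}^nd_{pi-j}f(i)=\frac1p\sum_cd_c\,f\Big(\frac{j+c}p\Big).$$
The right side is a polynomial in $j$ whose leading term is $p^{n-1-s}$ times that of $f$. This gives the eigenvalues. The second claim follows from the $q$-binomial theorem.
\end{proof}

\subsection{The inclusion code}
Let $X=\Mat_{k\times n}(\K)$, and let $X^\circ\subset X(\Fq)$ be the set of matrices of rank $k$ with entries in $\Fq$. For $x\in X^\circ$, let $W_i$ be the span of its first $i$ rows. Write $\delta(y)=1$ if the matrix $y$ is zero, and $\delta(y)=0$ otherwise.

\begin{definition}
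Let $C_m$ be the span of the functions $x\mapsto\delta(xb)$ on $X^\circ$, for $b\in\Mat_{n\times m}(\Fq)$. For an $n\times i$ matrix $c$ with $i\le k$, let $[c](x)$ be the determinant of the first $i$ rows of $xc$.
\end{definition}

The product of two spaces of functions means the span of the pointwise products.

\begin{lemma}\label{code}
We have $C_mC_{m'}=C_{m+m'}$ and $\dim C_{n-l}=\rk(k,l)$. If $c\in\Mat_{n\times k}(\Fq)$, then $[c]^{q-1}\in C_1$.
\end{lemma}
\begin{proof}
The first claim is clear. The space $C_{n-l}$ is spanned by the indicators of the conditions $W_k\subset U$ with $\dim U\ge l$. Since Gaussian binomial coefficients are $1$ modulo $p$, the indicator for $U$ is the sum of the indicators for its $l$-subspaces. This proves the second claim. A non-empty projective space over $\Fq$ has $1$ point modulo $p$, so
\[ [c]^{q-1}=1-\sum_{v\in\mathbb P^{k-1}(\Fq)}\delta(xcv).\qedhere \]
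\end{proof}

\section{Covariants and Frobenius twists}\label{cov}

Let $G$ act on $X$ by left multiplication. Then $S=\K[X]$ is the symmetric algebra of $Y=(E^*)^{\oplus n}$, and its graded pieces are good. Put $\bar S=S/(x_{ia}^p)$.

\begin{definition}
Let $\Cov(M,N)=\Hom_G(M,N\otimes S)$. We view its elements as polynomial maps $\psi:X\to\Hom_\K(M,N)$ with $\psi(gx)=g\psi(x)g^{-1}$, and compose them pointwise. For $a\in\Cov(M,N)$, define $\Phi a\in\Cov(\Phi M,\Phi N)$ by $(\Phi a)(x)=1\otimes a(Fx)$.
\end{definition}

By (G1), (G2) and (G4), $\Cov(M,\Phi N)$ is exact in Weyl-filtered $M$ and in good $N$. A covariant $\psi$ with target $\nabla(\lambda)$ is determined by $\theta\psi$, because the translates of $\theta$ span $\nabla(\lambda)^*$.

\subsection{Reduction modulo $p$-th powers}
For partitions $\nu,\mu$ put
$$B(\nu,\mu)=\Hom_G(\Delta(\nu),\Phi\nabla(\mu)\otimes\bar S).$$
Let $\mathrm{ev}\in\Cov(N\otimes Y,N)$ be given by $\mathrm{ev}(x)(v\otimes y)=y(x)v$.

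\begin{lemma}\label{minor}
If $M$ is Weyl-filtered and $N$ is good, the sequence
$$\Cov(M,\Phi(N\otimes Y))\xrightarrow{\ \Phi\mathrm{ev}\ }\Cov(M,\Phi N)\longrightarrow\Hom_G(M,\Phi N\otimes\bar S)\longrightarrow0$$
is exact. Moreover
$$\dim B(\nu,\mu)=\det\big(d_{p(\mu+\rho)_i-(\nu+\rho)_j}\big)_{i,j=1}^k.$$
\end{lemma}
\begin{proof}
The Koszul complex of the regular sequence $(x_{ia}^p)$ gives a finite resolution of $\Phi N\otimes\bar S$ with terms $\Phi(N\otimes\Lambda^iY)\otimes S$. These are good in each degree. Applying (G1) from the left end, we see that all syzygies are good, and so is $\Phi N\otimes\bar S$. Exactness now follows from (G2).

The character of $\bar S$ is $\prod_j\sum_cd_cz_j^{-c}$, and $\hat\mu+\rho=p(\mu+\rho)$. By (G2) and Weyl's character formula, $\dim B(\nu,\mu)$ is the coefficient of $z^{\nu+\rho}$ in
$$\det\big(z_j^{p(\mu+\rho)_i}\big)\prod_j\sum_cd_cz_j^{-c}.$$
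This is the stated determinant.
\end{proof}

\begin{lemma}\label{kernel}
Let $\nu,\mu\in\mathcal P_m$. The natural maps
$$\Cov(\Lambda(\nu),\Phi\Lambda(\mu))\xrightarrow{\ \alpha\ }\Cov(\Delta(\nu),\Phi\nabla(\mu))\xrightarrow{\ \beta\ }B(\nu,\mu)$$
are surjective.
\begin{enumerate}
\item Each element of $\ker\alpha$ is a sum of covariants $\psi\circ a$ with $a\in\Hom_G(\Lambda(\nu),\Lambda(\kappa))$ and $\kappa\lhd\nu$, and of covariants $\Phi a\circ\psi$ with $a\in\Hom_G(\Lambda(\kappa),\Lambda(\mu))$ and $\kappa\lhd\mu$.
\item Modulo $\ker\alpha$, each element of $\ker\beta\alpha$ is a sum of covariants $\Phi a\circ\psi$ with $a\in\Cov(\Lambda(\kappa),\Lambda(\mu))$, $\kappa\in\mathcal P_m$ and $|\kappa|=|\mu|-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Surjectivity follows from the exactness of $\Cov(-,\Phi-)$ and from Lemma \ref{minor}. Put $M'=\Lambda(\nu)/\Delta(\nu)$ and $N'=\ker(\Lambda(\mu)\to\nabla(\mu))$. By exactness,
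$$\ker\alpha=\Cov(M',\Phi\Lambda(\mu))+\Cov(\Lambda(\nu),\Phi N').$$
Applying Lemma \ref{cover} to $M'$ and $N'$, and using exactness again, gives (1).

By Lemma \ref{minor} and exactness, an element of $\ker\beta\alpha$ is congruent modulo $\ker\alpha$ to $\Phi\mathrm{ev}\circ\psi$, for some $\psi\in\Cov(\Lambda(\nu),\Phi(\Lambda(\mu)\otimes Y))$. The weights of $\Lambda(\mu)\otimes Y$ have sum $|\mu|-1$ and entries in $[-1,m]$. By (G3), this module has a good submodule $N''$ with labels in $\mathcal P_m$, such that every label $\kappa$ of the quotient has $\kappa_k=-1$.

For such $\kappa$ we have $\hat\kappa_k=-1$. The weights of $S$ have non-positive entries, and those of $\Lambda(\nu)$ have non-negative entries. Hence $\theta\psi'=0$ for every $\psi'\in\Cov(\Lambda(\nu),\nabla(\hat\kappa))$, and this space is zero. So $\psi$ takes values in $\Phi N''$. Lemma \ref{cover}, applied to $N''$, gives (2).
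\end{proof}

\subsection{Products of minors}
The next lemma is a form of the standard basis theorem for skew Schur modules \cite{abw}.

\begin{lemma}\label{factor}
Let $\nu,\lambda$ be partitions. The space $\Cov(\Delta(\nu),\nabla(\lambda))$ is zero unless $\nu\subset\lambda$. If $\nu\subset\kappa\subset\lambda$, it is spanned by restrictions of composites $\psi\circ a$, with $a\in\Cov(\Lambda(\nu),\Lambda(\kappa))$ and $\psi\in\Cov(\Lambda(\kappa),\nabla(\lambda))$.
\end{lemma}
\begin{proof}
By (G2) and Pieri's rule, the dimension is the number of semistandard tableaux $T$ of shape $\lambda/\nu$ with entries at most $n$. Given $T$, wedge the $c$-th factor of $\Lambda(\nu)$ with the columns of $x$ listed in column $c$ of $T$. This gives a covariant $\Lambda(\nu)\to\Lambda(\lambda)$, which visibly factors through $\Lambda(\kappa)$. Let $\psi_T$ be its projection to $\nabla(\lambda)$.

The polynomial $\theta\psi_T(x)v_\nu$ is a product of minors of $x$. The $c$-th minor has rows $\nu'_c+1,\dots,\lambda'_c$, and its columns are given by column $c$ of $T$. In a term order selecting the diagonal of each minor, the leading monomial is $\prod_{(i,c)}x_{i,T(i,c)}$. This monomial determines $T$. So the $\psi_T$ are independent on $\Delta(\nu)$, and form a basis.
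\end{proof}

Taking $\nu=0$, we see that $\theta$ identifies $\Cov(\K,\nabla(\lambda))$ with the span $N_\lambda\subset S$ of the products $\prod_c[b_c]$, where $b_c\in\Mat_{n\times\lambda'_c}(\K)$. Under right multiplication on $X$, this is the classical model of the dual Weyl module of $\GL_n(\K)$ with highest weight $\lambda$; see \cite[Ch.~4]{green}. The following argument is modelled on James's submodule theorem \cite{james}.

\begin{lemma}\label{powers}
Let $r=m+k$ with $m\ge0$, and let $\lambda=(p-1)(r,r-1,\dots,m+1)$. Put $i_s=\min(s,k)$. Then $N_\lambda$ is spanned by the products $\prod_{s=1}^r[c_s]^{p-1}$ with $c_s\in\Mat_{n\times i_s}(\K)$.
\end{lemma}
\begin{proof}
Let $N'\subset N_\lambda$ be their span. As $n$ varies, both spaces are compatible with all substitutions $x\mapsto xc$. So we may assume that the columns of $x$ are indexed by the boxes of $\lambda$. It then suffices to show that $N'$ contains the multilinear product of minors $P$ whose $c$-th factor uses the boxes in column $c$ of $\lambda$.

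Cut row $i$ of $\lambda$ into blocks of $p-1$ consecutive boxes, numbered $i,i+1,\dots,r$ from the left. Let $\Sigma_s$ be the union of the blocks numbered $s$. It has one block in each of the rows $1,\dots,i_s$. Let the $i$-th column of $c_s$ be the indicator vector of the block of $\Sigma_s$ in row $i$. Let $f_s$ be the part of $[c_s]^{p-1}$ that is multilinear in the columns of $x$ indexed by $\Sigma_s$. Then $f=\prod_sf_s$ lies in $N'$, being a weight component of an element of this $\GL_n(\K)$-module.

Let $\tilde f\in N'$ be the antisymmetrization of $f$ over the column group of $\lambda$. It is multilinear, and alternating in each column of $\lambda$. So it corresponds to an element of the one-dimensional space $\Hom_G(\Lambda(\lambda),\nabla(\lambda))$, and is a multiple of $P$. To see that $\tilde f\ne0$, evaluate it at the matrix that has $e_i$ in each position indexed by a box of row $i$.

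The terms correspond to fillings of $\lambda$ in which column $c$ is a permutation of $1,\dots,\lambda'_c$. Since $f_s$ has degree $p-1$ in each of the first $i_s$ rows of $x$, a term vanishes unless every $\Sigma_s$ contains each of $1,\dots,i_s$ exactly $p-1$ times. Suppose that this holds. Each box of $\Sigma_r$ is at the bottom of its column, so its entry is at most its row number. Comparing sums, every entry of $\Sigma_r$ equals its row number. Deleting $\Sigma_r$ and repeating, we find that only the identity permutation contributes. Its contribution is $\prod_s((p-1)!)^{i_s}\ne0$.
\end{proof}

\section{Rank formulae}\label{ranks}

\subsection{Traces of cycles}
Fix $m\ge0$. Indices $j$ run over $0,\dots,t-1$ and are read modulo $t$.

\begin{definition}
A \emph{cycle} of type $\boldsymbol\nu=(\nu^0,\dots,\nu^{t-1})\in\mathcal P_m^t$ is a tuple $\psi=(\psi_j)$ with $\psi_j\in\Cov(\Lambda(\nu^j),\Phi\Lambda(\nu^{j+1}))$. Each value of $\psi_j$ lies in $\St\otimes\Hom_\K(\Lambda(\nu^j),\Lambda(\nu^{j+1}))$. Taking the trace over $\Lambda(\nu^0)$ gives a polynomial map on $X^t$,
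$$\tilde\tau_\psi(x_0,\dots,x_{t-1})=\tr\big(\psi_{t-1}(x_{t-1})\cdots\psi_0(x_0)\big)\in\St^{\otimes t}.$$
For $x\in X(\Fq)$, put $\tau_\psi(x)=\tilde\tau_\psi(x,Fx,\dots,F^{t-1}x)$. Let $D_m$ be the span of all the functions $\tau_\psi$.
\end{definition}

Each $\tau_\psi$ is a $\GL_k(\Fq)$-equivariant function $X(\Fq)\to\St_q$. We will repeatedly use the following \emph{sliding rule}:
\begin{equation}\label{slide}
\tau_{(\dots,\,\psi_{j-1},\ \psi\circ a,\,\dots)}=\tau_{(\dots,\,\Phi a\circ\psi_{j-1},\ \psi,\,\dots)}.
\end{equation}
Here $a$ is a covariant from $\Lambda(\nu^j)$ to some $\Lambda(\kappa)$, and the two types differ only in that $\nu^j$ is replaced by $\kappa$. For $t=1$ the rule reads $\tau_{\psi\circ a}=\tau_{\Phi a\circ\psi}$. It follows from the definition of $\Phi a$, the identity $F^tx=x$ and cyclicity of the trace.

\begin{proposition}\label{count}
$\dim D_m=H_k(m+k)$.
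\end{proposition}
\begin{proof}
For all $\nu,\mu\in\mathcal P_m$, choose covariants that $\beta\alpha$ maps to a basis of $B(\nu,\mu)$. Call a cycle \emph{basic} if it is made of these covariants. The map $\nu\mapsto\nu+\rho$ identifies $\mathcal P_m$ with the $k$-subsets of $\{1,\dots,m+k\}$. By Lemma \ref{minor}, the number of basic cycles is
$$\tr\big((\Lambda^kA_{m+k})^t\big)=H_k(m+k).$$
We show that their traces form a basis.

\emph{Spanning.} Write $\kappa\prec\nu$ if $|\kappa|<|\nu|$ or $\kappa\lhd\nu$, and order the types by the product order. Suppose some $\psi_j$ lies in $\ker\beta\alpha$. By Lemma \ref{kernel} and \eqref{slide}, $\tau_\psi$ is then a sum of traces of cycles of smaller type. Since $\tau_\psi$ is multilinear in the $\psi_j$, induction shows that the basic traces span $D_m$.

\emph{Independence.} In the entries of $x_0,\dots,x_{t-1}$, the monomials with all exponents less than $p$ give a basis of the functions on $X(\Fq)$ under the substitution $x_j=F^jx$. Any other monomial gives the same function as a monomial of lower total degree. Also, each $\tilde\tau_\psi$ is homogeneous, as one sees from the action of scalar matrices. So the top degree part of a non-trivial relation among basic traces is a non-trivial relation
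\begin{equation}\label{relation}
\sum_\psi c_\psi\,\tilde\tau_\psi=0\qquad\text{in }\St^{\otimes t}\otimes\bar S^{\otimes t}.
\end{equation}

For $(g_j)\in G^t$, substitute $g_jx_j$ for $x_j$, and apply $g_j^{-1}$ to the $j$-th factor $\St$. This turns \eqref{relation} into
\begin{equation}\label{twisted}
\sum_\psi c_\psi\tr\big(\psi_{t-1}h_{t-1}\cdots\psi_0h_0\big)=0\qquad\text{in }\St^{\otimes t}\otimes\bar S^{\otimes t},
\end{equation}
where $h_j=g_j^{-1}F(g_{j-1})$. By the Lang--Steinberg theorem for the endomorphism $(g_j)\mapsto(Fg_{j-1})$ of $G^t$, every $(h_j)\in G^t$ arises in this way. By multilinearity, \eqref{twisted} holds for all $h_j$ in the group algebra $\K G$.

Among the types that occur with a non-zero coefficient, choose $\boldsymbol\nu$ maximal for the product of the dominance orders. Choose $\epsilon_j$ in the group algebra of the diagonal torus that acts on each $\Lambda(\kappa)$, $\kappa\in\mathcal P_m$, as the projection onto the weight space $\nu^j$. Take $h_j\in G\epsilon_jG$. It kills $\Lambda(\kappa)$ unless $\kappa\unrhd\nu^j$, so only cycles of type $\boldsymbol\nu$ contribute to \eqref{twisted}.

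On $\Lambda(\nu^j)$, such elements $h_j$ span all operators $w_j\otimes f_j$ with $w_j\in\Delta(\nu^j)$ and $f_j\in\nabla(\nu^j)^*$. For these operators the trace is $\bigotimes_j\langle f_{j+1},\psi_jw_j\rangle$. Since the $w_j$ and $f_j$ are arbitrary,
$$\sum_{\psi\text{ of type }\boldsymbol\nu}c_\psi\bigotimes_j\beta\alpha(\psi_j)=0\qquad\text{in }\bigotimes_jB(\nu^j,\nu^{j+1}).$$
This contradicts the choice of the basic cycles.
\end{proof}

\begin{proposition}\label{top}
The space $D_m$ is spanned by the traces of cycles in which every $\nu^j$ is the rectangle $(m^k)$.
\end{proposition}
\begin{proof}
We use downward induction on $\sum_j|\nu^j|$, and for a fixed value of this sum, upward induction on dominance. Consider a cycle of any other type. Choose $j$ such that the last part $s$ of $\nu^j$ is as small as possible; then $s<m$. Let $\lambda=p\nu^{j+1}+(p-1)\rho$, so that $\lambda_k\ge ps+p-1>s$.

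If $\nu^j\not\subset\lambda$, then $\psi_j\in\ker\alpha$ by Lemma \ref{factor}. Otherwise the partition $\kappa=\lambda\cap(m^k)$ strictly contains $\nu^j$. By Lemma \ref{factor} and exactness, $\psi_j$ is then congruent modulo $\ker\alpha$ to a sum of covariants that factor through $\Lambda(\kappa)$. By \eqref{slide}, these contribute traces of larger total size. By Lemma \ref{kernel}(1) and \eqref{slide}, an element of $\ker\alpha$ contributes traces whose type is lower in dominance.
\end{proof}

\subsection{The flag matrix}
Put $J_m=\{\theta\circ f: f\in D_m\}$. Since $\St_q$ is simple, an equivariant function $f$ is determined by $\theta\circ f$. So $\dim J_m=\dim D_m$. For an $n\times k$ matrix $c$, let $c^{(i)}$ consist of its first $i$ columns, and put
$$\omega_c=\prod_{i=1}^k[c^{(i)}]^{q-1}.$$

\begin{proposition}\label{product}
The functions in $D_m$ vanish outside $X^\circ$. The space $J_0$ is spanned by the $\omega_c$ with $c\in\Mat_{n\times k}(\Fq)$. On $X^\circ$ we have $J_m=C_mJ_0$ and $D_m=C_mD_0$.
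\end{proposition}
\begin{proof}
We have $\Lambda((m^k))=\det^m$, and $\Cov(\det^m,\Phi\det^m)=\Cov(\K,\nabla(\lambda))$ with $\lambda$ as in Lemma \ref{powers}. By Proposition \ref{top}, $J_m$ is spanned by the functions $\prod_jf_j(F^jx)$ with $f_j\in N_\lambda$. By Lemma \ref{powers},
$$N_\lambda=N_{(p-1)\rho}\cdot L^m,$$
where $L$ is the span of the $[c]^{p-1}$ with $c\in\Mat_{n\times k}(\K)$.

Both $L$ and $N_{(p-1)\rho}$ are simple $\GL_n(\K)$-modules. Indeed, $L$ is the submodule of a dual Weyl module generated by its highest weight vector. For $\sigma=(p-1)\rho$, padded with zeros, the numbers $\sigma_i+k-i$ with $1\le i\le n$ are
$$kp-1,\ \dots,\ 2p-1,\ p-1,\ -1,\ -2,\ \dots,\ k-n.$$
In each residue class modulo $p$, they form an initial segment of the integers $\ge k-n$ in that class. So no other partition of the same size is linked to $\sigma$, and $N_\sigma$ is simple by the linkage principle \cite[II.6]{jantzen}.

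By (G5), the twisted tensor products of these two modules are spanned by the $\GL_n(\Fq)$-translates of their highest weight vectors. Therefore $J_m$ is spanned by the functions
\begin{equation}\label{gens}
\omega_{c_0}\,[c_1]^{q-1}\cdots[c_m]^{q-1},\qquad c_0,\dots,c_m\in\Mat_{n\times k}(\Fq).
\end{equation}
This proves the first two claims. With Lemma \ref{code}, it also gives $J_m\subset C_mJ_0$.

For the reverse inclusion, suppose first that $n=m+k$. By Proposition \ref{count} and Lemma \ref{eigen}, $\dim D_m=q^{\binom k2}\qbin nk$. The group $\GL_k(\Fq)$ acts freely on $X^\circ$ with $\qbin nk$ orbits. So $D_m$ consists of all equivariant functions supported on $X^\circ$, and in particular contains $C_mD_0$.

For general $n$, the function $\delta(xb)\,\omega_c(x)$ is obtained from a function of the same form on $k\times(m+k)$ matrices by the substitution $x\mapsto(xb\mid xc)$. By \eqref{gens}, this substitution preserves $J_m$. Hence $J_m=C_mJ_0$. The statement for $D_m$ follows, because the functions in $C_m$ are $\GL_k(\Fq)$-invariant.
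\end{proof}

\begin{proof}[Proof of Theorem \ref{flags}]
Let $m=n-l$. By Proposition \ref{product} and the proof of Lemma \ref{code}, $J_m$ is spanned by the products of $\omega_c$ with the indicator of $W_k\subset U_0$, where $\dim U_0=l$. Put $U_i=\{v\in U_0: vc^{(i)}=0\}$. The product equals $1$ if $W_k\subset U_0$ and $W_i\cap U_i=0$ for all $i\ge1$, and equals $0$ otherwise. If it is not identically zero, then $\dim U_i=l-i$. Every flag $U_\bullet$ with these dimensions arises. So $J_m$ is isomorphic to the column space of the flag matrix, and Proposition \ref{count} gives its dimension.
\end{proof}

\subsection{The inclusion matrix}
It remains to remove the Steinberg coefficients. Put $Q=q^{\binom k2}=\dim\St_q$ and $m=n-l$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} The space $D_0$ is non-zero and stable under $\GL_n(\Fq)$, which acts transitively on $X^\circ$. So the subspace $\{f(x):f\in D_0\}$ of $\St_q$ is non-zero and independent of $x\in X^\circ$. By equivariance it is a $\GL_k(\Fq)$-submodule, so it is all of $\St_q$.

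Since $\K$ is infinite and $X^\circ$ is finite, generic elements $f_1,\dots,f_Q\in D_0$ give a basis of $\St_q$ at every point of $X^\circ$. By Proposition \ref{product}, the rule $(\gamma_a)\mapsto\sum_a\gamma_af_a$ defines a map $C_m^{\oplus Q}\to D_m$, and this map is injective. Hence $Q\rk(k,l)\le H_k(m+k)$.

\emph{Lower bound.} We may assume $m\ge k$, since otherwise $H_k(m)=0$. Let $b$ be a matrix with columns $b_2,\dots,b_k\in\Fq^n$, and let $x\in X^\circ$. If $xb$ has rank $k-1$, choose $g\in\GL_k(\Fq)$ whose last $k-1$ columns form $xb$, and put $\ell_b(x)=\theta\circ g^{-1}\in\St_q^*$. Otherwise put $\ell_b(x)=0$.

Let $f\in D_0$ satisfy $\theta\circ f=\omega_c$, and let $c_1,\dots,c_k$ be the columns of $c$. When $g$ is defined, $\ell_b(x)f(x)=\omega_c(g^{-1}x)$. Thus
\begin{equation}\label{pair}
\ell_b(x)f(x)=\prod_{i=1}^k\det(xc_1,\dots,xc_i,xb_{i+1},\dots,xb_k)^{q-1}.
\end{equation}
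If $xb$ has smaller rank, both sides vanish. Formula \eqref{pair} shows that $\ell_b(x)$ does not depend on the choice of $g$. For fixed $x$ every $g$ arises from some $b$, so the $\ell_b(x)$ span $\St_q^*$.

By Lemma \ref{code}, the right side of \eqref{pair} lies in $C_k$. Hence pairing with $\ell_b$ maps $D_{m-k}=C_{m-k}D_0$ into $C_m$. Choose $Q$ generic linear combinations of the $\ell_b$. They give a basis of $\St_q^*$ at every point of $X^\circ$, and so define an injection $D_{m-k}\to C_m^{\oplus Q}$. By Proposition \ref{count}, $H_k(m)\le Q\rk(k,l)$.
\end{proof}

\begin{remark}
For $k=1$, Theorem \ref{flags} says that points versus the affine flats $U_0\setminus U_1$ have $p$-rank $H_1(n-l+1)$. This is one less than Hamada's value of $\rk(1,l-1)$ when $l\ge2$. For $l=k$, the upper bound in Theorem \ref{main} is an equality, by Lemma \ref{eigen}.
\end{remark}

\section{The threshold and the limit law}\label{asym}

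By Lemma \ref{eigen}, the Main Theorem can be written as
\begin{equation}\label{sandwich}
\frac{H_k(n-l)}{H_k(n)}\le\varrho(k,l)\le\frac{H_k(n-l+k)}{H_k(n)}.
\end{equation}
For $r\le n$, the Cauchy--Binet formula gives
\begin{equation}\label{paths}
H_k(r)=\sum_{I_0,\dots,I_{t-1}}\ \prod_j\det\big(d_{pa-b}\big)_{a\in I_{j+1},\,b\in I_j},
\end{equation}
where the $I_j$ run over the $k$-subsets of $\{1,\dots,r\}$. We put $H_0(r)=1$.

By Lemma \ref{minor}, applied for all $k$, every minor of $A_n$ is non-negative. For Holte's matrix this was conjectured by Diaconis and Fulman \cite{df} and proved by Mao and Wang \cite{mw}. We may therefore use the generalized Hadamard inequality \cite[Ch.~1]{pinkus}. It says that the determinant of a square matrix with non-negative minors is at most its last diagonal entry times the complementary minor. In particular, it is at most the product of the diagonal entries.

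\subsection{The threshold}
For $k=1$, the terms of \eqref{paths} are indexed by closed walks $(i_0,\dots,i_{t-1})$, with weight $\prod_jd_{pi_{j+1}-i_j}$.

\begin{lemma}\label{tail}
For $s\ge0$, the closed walks with $i_0\ge n/2+s$ have total weight at most $q^ne^{-2s^2/n}$. The same holds for those with $i_0\le n/2-s$.
\end{lemma}
\begin{proof}
The weight of a walk counts the tuples $(b_1,\dots,b_n)\in\{0,\dots,q-1\}^n$ whose $j$-th digits in base $p$ add up to $pi_{j+1}-i_j$ for every $j$. Such a tuple satisfies $\sum_ab_a=(q-1)i_0$, and it determines the walk. For a uniformly random tuple, the $b_a/(q-1)$ are independent, lie in $[0,1]$ and have mean $1/2$. The claim is now Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $m=n-l\ge n/2$. The difference $H_k(n)-H_k(m)$ is the sum of the terms of \eqref{paths}, for $r=n$, in which $\max I_j>m$ for some $j$. Splitting off the largest element of each $I_j$ by Hadamard's inequality gives
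$$H_k(n)-H_k(m)\le\big(H_1(n)-H_1(m)\big)H_{k-1}(n).$$
By Lemma \ref{tail} and cyclic symmetry, the first factor is at most $tq^ne^{-2(m-n/2)^2/n}$. By Lemma \ref{eigen},
$$\frac{H_{k-1}(n)}{H_k(n)}=q^{1-k}\,\frac{q^k-1}{q^{n-k+1}-1}\le2q^{k-n}.$$
The first inequality now follows from \eqref{sandwich}.

Next let $r=n-l+k\le n/2$. Hadamard's inequality and Lemma \ref{tail} give
$$H_k(r)\le H_1(r)^k\le\big(q^ne^{-2(n/2-r)^2/n}\big)^k.$$
Since $H_k(n)\ge q^{k(n-k)}$, the second inequality follows from \eqref{sandwich}.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem \ref{limit}]
Put $h=\sqrt{12/n}$. A uniform digit in base $p$ has mean $(p-1)/2$ and variance $(p^2-1)/12$. For integers $a=n/2+\xi/h$ and $b=n/2+\eta/h$, the local central limit theorem gives
\begin{equation}\label{local}
p^{1-n}d_{pa-b}=h\big(\mathcal K(\xi,\eta)+o(1)\big),
\end{equation}
uniformly in $a$ and $b$.

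Suppose $r\le n$ and $(r-n/2)h\to z\in\mathbb R\cup\{+\infty\}$. We claim that
\begin{equation}\label{conv}
(k!)^t\,q^{k(1-n)}H_k(r)\longrightarrow Z(z).
\end{equation}
Multiplying \eqref{paths} by $(k!)^t$ turns it into a sum over ordered $k$-tuples. Fix $R>0$. By \eqref{local}, the terms with all indices within $R/h$ of $n/2$ form a Riemann sum, up to an error $o(1)$. They converge to the part of the integral $Z(z)$ over $[-R,R]^{kt}$.

By Hadamard's inequality, each remaining term of \eqref{paths} is at most a product of the weights of $k$ closed walks, one of which leaves this range. We have $H_1(n)\le q^n$. So by Lemma \ref{tail}, these terms contribute at most $2kt(k!)^tq^ke^{-R^2/6}$ to the left side of \eqref{conv}. The integrand of $Z$ is a finite signed sum of non-degenerate Gaussians, since $p>1$, and so it is absolutely integrable. Letting $R\to\infty$ proves \eqref{conv}.

Taking $r=n$ and using Lemma \ref{eigen}, we get
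$$Z(\infty)=(k!)^t\,q^{-\binom k2}\prod_{i=1}^k(1-q^{-i})^{-1}>0.$$
Taking $r=n-l$ and $r=n-l+k$, we see that both bounds in \eqref{sandwich} converge to $Z(z)/Z(\infty)$.
\end{proof}

\subsection{The case of a prime field}\label{prime}
Let $t=1$. Let $\varphi_0,\varphi_1,\dots$ be the orthonormal Hermite functions, scaled so that $\varphi_0^2$ is the standard normal density. Mehler's formula reads
$$\sum_{a\ge0}p^{-a}\varphi_a(\xi)\varphi_a(\eta)=e^{(\xi^2-\eta^2)/4}\,\mathcal K(\xi,\eta).$$
Hence the integrand of $Z$ equals
$$\sum_{0\le a_1<\cdots<a_k}p^{-(a_1+\cdots+a_k)}\det\big(\varphi_{a_i}(\xi_j)\big)^2.$$
After normalization, this is the density of the $k$-particle Moshe--Neuberger--Shapiro model with parameter $1/p$, in the conventions of \cite{lw}. Up to scaling, it is the eigenvalue density of the random Hermitian matrix of \cite{mns}.

Liechty and Wang \cite[Theorem 2(a)]{lw} proved that, for a fixed parameter, the probability that all particles lie to the left of $2\sqrt k+sk^{-1/6}$ tends to the Tracy--Widom distribution $F_{\mathrm{GUE}}(s)$. With Theorem \ref{limit}, this gives, over every prime field,
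$$\lim_{k\to\infty}\ \lim_{n\to\infty}\ \varrho\Big(k,\ \Big\lfloor\frac n2-\big(2\sqrt k+sk^{-1/6}\big)\sqrt{\frac n{12}}\Big\rfloor\Big)=F_{\mathrm{GUE}}(s).$$

\begin{example}
Let $k=2$, $q=p$ and $z=0$. The two terms of the determinant have total masses $(1-p^{-1})^{-2}$ and $(1-p^{-2})^{-1}$. They are proportional to centred Gaussian densities with correlations $0$ and $2p/(p^2+1)$. These give the negative quadrant probabilities $\frac14$ and $\frac14+\frac1\pi\arctan\frac1p$. So for $2$-subspaces versus subspaces of half the dimension,
$$\lim_{n\to\infty}\varrho(2,\lfloor n/2\rfloor)=\frac14-\frac{p-1}{2\pi}\arctan\frac1p.$$
Over $\mathbb F_2$ this is about $0.176$. In characteristic zero the corresponding ratio is $1$.
\end{example}

\end{document}
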